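\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\chop}{\operatorname{chop}}
\newcommand{\ue}{\mathbf{e}}

\begin{document}
\title{A Dichotomy for Model Checking Linear Loops\\ under Floating-point Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Dichotomy for Floating-point Linear Loops}
\institute{}
\maketitle

\begin{abstract}
We study linear loops executed in floating-point arithmetic with fixed
precision and unbounded exponents. Model checking such loops is known to be
undecidable in general, and decidable for non-negative systems.

We determine exactly which matrices remain decidable however they are
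implemented. Call $M$ \emph{opaque} if the exact orbit of some non-zero vector
has at least two zero coordinates at every step. If $M$ is not opaque, then
every sufficiently accurate floating-point implementation of $M$ has
Presburger-definable dynamics, and $\omega$-regular model checking against
semialgebraic predicates is decidable, even over a semialgebraic set of initial
values. If $M$ is opaque, then it has arbitrarily accurate implementations for
which reachability is undecidable.

Opacity is decidable, and the opaque matrices lie in a hypersurface. It follows
that undecidability is exceptional. It also follows that the floating-point
Skolem, Positivity and termination problems are decidable for non-degenerate
recurrences of every order, once the precision exceeds a computable threshold.
We extend decidability to generic sparse loops and to generic programs with
branching.
\end{abstract}

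\section{Introduction}

A numerical loop is usually designed over the reals and then run on
floating-point numbers. Here is a small example.
\begin{verbatim}
while x*y + z < 100:
    t = 2*x - 3*y + 5*z
    z = y;  y = x;  x = t
\end{verbatim}
We would like to know whether it terminates from every initial state in a given
set, or more generally whether all its runs satisfy a temporal specification.
In exact arithmetic, such questions about loops with many variables include the
Skolem and Positivity problems, both open for decades.

Lefaucheux, Ouaknine, Purser and Sharifi~\cite{LOPS} asked these questions of
the computation that is actually performed. In their model the mantissa has a
fixed number $p$ of digits and the exponent is an arbitrary integer. They proved
that model checking a single orbit is decidable for non-negative systems, and
that reachability becomes undecidable when negative coefficients are admitted.
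Neither theorem says what happens for a typical loop with coefficients of both
signs, such as the one above.

We show that the typical loop is decidable, and we identify the obstruction.
Unbounded information can only be kept in exponents. In a loop whose variables
all feed one another, a variable can stay far smaller than the others only if
their contributions to it keep cancelling. Persistent cancellation is visible in
the exact linear map. One variable hidden in this way acts as a counter, which
is harmless. Two are enough for a Minsky machine.

\subsection*{Our results}

The matrix $M$ of a loop does not determine its floating-point behaviour, which
also depends on the order of operations and on where rounding occurs. We
therefore allow the body to be any straight-line program of rounded linear
assignments. We call the resulting map $\Phi$ an
\emph{$\varepsilon$-implementation} of $M$ if the body computes $Mx$ when
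rounding is switched off, and $\norm{\Phi(x)-Mx}\le\varepsilon\norm{x}$ for all
floating-point vectors $x$ when it is switched on. Every fixed body meets this
requirement at all sufficiently high precisions.

The \emph{model-checking problem} asks whether all orbits that start in a given
semialgebraic set satisfy a given $\omega$-regular property of semialgebraic
targets.

\begin{definition}
A $d\times d$ matrix $M$ is \emph{opaque} if there is $x\ne0$ such that $M^tx$
has at least two zero coordinates for every $t\ge0$.
\end{definition}

\begin{theorem}\label{thm:main}
It is decidable whether a rational square matrix $M$ is opaque. Moreover:
\begin{enumerate}
\item If $M$ is not opaque, one can compute $\varepsilon>0$ such that the
model-checking problem is decidable for all $\varepsilon$-implementations $\Phi$
of $M$, at all precisions. The relation $y=\Phi^t(x)$ is effectively
Presburger-definable in $t$ and the mantissas and exponents of $x$ and $y$.
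\item If $M$ is opaque, then for every $\varepsilon>0$ and every sufficiently
high precision there is an $\varepsilon$-implementation of $M$ for which it is
undecidable, given the initial vector, whether some variable ever equals zero.
\end{enumerate}
\end{theorem}

A matrix or linear recurrence is \emph{non-degenerate} if its characteristic
roots are non-zero and no quotient of two distinct roots is a root of unity.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item For every loop body whose matrix is not opaque, one can compute $p_0$ such
that model checking is decidable at every precision $p\ge p_0$. This covers all
matrices outside a hypersurface, all non-degenerate matrices with irreducible
characteristic polynomial, and all non-degenerate linear recurrences.
\item Fix $d$ and choose the entries of $M$ uniformly from
$10^{-p}\Z\cap[-1,1]$. With probability tending to $1$ as $p\to\infty$, model
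checking is decidable for $x\mapsto[Mx]$ at precision $p$, where $[\cdot]$
denotes rounding.
\item Model checking is decidable for all loops in at most two variables, at
every precision. It is undecidable for a loop in three variables whose matrix is
the identity.
\end{enumerate}
\end{corollary}

Thus, above a computable precision, the floating-point versions of the Skolem,
Positivity and termination problems are decidable for non-degenerate recurrences
of every order. The loop displayed above is also covered, since each vector with
a single non-zero coordinate acquires a second one within two steps.

Sparse matrices are often opaque; diagonal matrices of dimension at least three
are an example. Their usual implementations respect the dependencies between the
variables, however, and this can be exploited.

\begin{theorem}\label{thm:sparse}
The model-checking problem is decidable in each of the following cases.
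\begin{enumerate}
\item The coefficients of the body and the initial values are non-negative. The
precision is arbitrary.
\item The loop is $x\mapsto[Mx]$, the precision and the zero pattern of $M$ are
arbitrary, and $M$ lies in an open set of full measure that depends on these.
\item The loop is $x\mapsto[Mx]$, the zero pattern of $M$ is arbitrary with
non-zero diagonal, $M$ lies outside a hypersurface that depends only on the
pattern, and the precision exceeds a threshold computable from $M$.
\end{enumerate}
\end{theorem}

The first item extends the decidability theorem of~\cite{LOPS} from one initial
vector to sets of them. Our last result allows arbitrary control flow. A
\emph{program} is a finite directed graph in which each edge carries a
semialgebraic guard and a floating-point update. Several edges may be enabled at
once.

\begin{theorem}\label{thm:branching}
For all rational tuples $(M_1,\dots,M_k)$ of $d\times d$ matrices outside a
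hypersurface, one can compute $\varepsilon>0$ with the following property. For
every program whose updates are $\varepsilon$-implementations of these matrices,
the graph of configurations reachable from a given one, labelled by
semialgebraic targets, has a decidable monadic second-order theory.
\end{theorem}

The second half of Theorem~\ref{thm:main} constructs a particular
implementation. It does not assert that every implementation of an opaque matrix
is undecidable, and by Theorem~\ref{thm:sparse} that would be false. We prove no
complexity bounds, and our results concern rounded orbits only.

\subsection*{Related work}

The closest work is~\cite{LOPS}, from which we take the model and three ideas.
The first is that bounded differences of exponents force a pseudo-periodic
orbit. The second is to treat the strongly connected components in turn. The
third is that the absorption of a small summand can serve as a test. There the
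bound on the exponents comes from non-negativity, which rules out cancellation.
We allow cancellation and bound its duration instead.

In exact arithmetic, model-checking algorithms are known for low-dimensional
targets~\cite{loops}, for prefix-independent properties of diagonalisable
systems~\cite{prefix}, for diagonalisable systems relative to a Positivity
oracle~\cite{power}, and for signs of recurrences with few dominant
roots~\cite{noisy}. See~\cite{conjectural,low} for the status of the Skolem and
Positivity problems. With a semialgebraic set of initial values, exact model
checking is undecidable~\cite{multiple}. With branching, reachability is
undecidable already for piecewise affine maps of the plane~\cite{KCG}. Baier et
al.~\cite{fixed} decide point-to-point reachability for hyperbolic matrices
under fixed-point rounding, where the state has no exponents.

Our decision procedure follows the method of flat acceleration for counter
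systems~\cite{flat,demri}, so the work lies in proving that the loops are flat.
The reduction of polynomial inequalities to linear conditions on exponents is
related to van den Dries's theorem on the real field with a predicate for the
powers of two~\cite{dries}. One of our gadgets is the classical extraction of
the error of a floating-point sum~\cite{dekker}.

\paragraph*{Organisation}
Section~\ref{sec:prelim} sets up the model and shows that opacity is decidable.
Section~\ref{sec:undec} proves the undecidability half of
Theorem~\ref{thm:main}. Section~\ref{sec:flat} describes the orbits in the
decidable cases, and Section~\ref{sec:dec} turns that description into an
algorithm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear loops and rounding}

Fix a precision $p\ge1$. The set $\F=\F_p$ of \emph{floats} consists of $0$ and
the numbers $m\cdot10^e$ with $m,e\in\Z$ and $10^{p-1}\le|m|<10^p$. We call $m$
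the \emph{mantissa} and $e$ the \emph{exponent}. Zero has mantissa $0$ and is
ignored when exponents are compared. As in~\cite{LOPS} we work in base ten.

We write $[y]$ for a float nearest to $y$, with ties resolved by a fixed
scale-invariant rule. Rounding has the following properties.\footnote{The
decidability results use only (R1)--(R3). They therefore also hold for directed
rounding and for the rounding functions of~\cite{LOPS}.}
\begin{description}
\item[(R1)] $[10y]=10[y]$.
\item[(R2)] $|[y]-y|\le10^{1-p}|y|$, and $1/2\le[y]/y\le2$ for $y\ne0$.
\item[(R3)] $[\cdot]$ is constant on every open interval that contains no
element of $\F_{p+1}$.
\end{description}

\begin{definition}
A \emph{body} in $d$ variables is a finite list of instructions
\[v_k\leftarrow\ell_k(x_1,\dots,x_d,v_1,\dots,v_{k-1}),\]
where the $\ell_k$ are rational linear forms and the last $d$ values are the
output. Its \emph{matrix} is the linear map it computes. Rounding the result of
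every instruction gives a \emph{loop} $\Phi\colon\F^d\to\F^d$. The \emph{orbit}
of $x\in\F^d$ is the sequence $x(t)=\Phi^t(x)$.
\end{definition}

The systems $x\mapsto[Mx]$ of~\cite{LOPS} have $d$ instructions. Rounding after
each arithmetic operation, fused operations and sequential updates all fit the
definition.

We use the maximum norm and its operator norm, and write $\ue_j$ for the unit
vectors. By (R2) and induction on the instructions, a fixed body with matrix $M$
yields a $K10^{-p}$-implementation of $M$ at every precision $p$, where $K$ is
computable from the body. For $x\mapsto[Mx]$ we may take $K=10\norm M$.

\subsection{Model checking}

A set is \emph{semialgebraic} if it is defined by a Boolean combination of
polynomial inequalities with rational coefficients. The \emph{characteristic
word} of an orbit with respect to targets $Y_1,\dots,Y_k$ has the letter
$\{j:x(t)\in Y_j\}$ at position $t$.

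\begin{problem}[Model checking]
Given a loop, semialgebraic sets $X,Y_1,\dots,Y_k$ and an $\omega$-regular
language $\mathcal L$, decide whether the characteristic word of every orbit
starting in $X\cap\F^d$ belongs to $\mathcal L$.
\end{problem}

Reachability and termination under a semialgebraic guard are special cases. A
relation on floats and integers is \emph{Presburger-definable} if it is
definable in $(\Z,+,<)$ once each float is replaced by its mantissa and
exponent, with $0$ represented by $(0,0)$.

\subsection{Structure of $M$}

Let $W\subseteq\R^d$ be a non-empty finite union of coordinate subspaces and
$\cM$ a finite set of rational matrices. We say that $W$ \emph{traps} $\cM$ if
it contains an infinite sequence $x_0,x_1,\dots$ with $x_0\ne0$ and
$x_{t+1}=M_tx_t$ for some $M_t\in\cM$. For $d\ge2$, let $Z$ be the set of
vectors with at least two zero coordinates. Then $M$ is opaque exactly when $Z$
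traps $\{M\}$. No matrix of dimension one is opaque.

\begin{lemma}\label{lem:escape}
It is decidable whether $W$ traps $\cM$. If it does, $x_0$ can be chosen
rational. If it does not, one can compute $N,C$ and $\varepsilon>0$ such that
every sequence $x_0,\dots,x_N$ with
\[\norm{x_{t+1}-M_tx_t}\le\varepsilon\norm{x_t},\qquad M_t\in\cM,\]
has a term with $\dist(x_t,W)\ge\norm{x_t}/C$.
\end{lemma}
\begin{proof}
Put $W_0=W$ and $W_{n+1}=W\cap\bigcup_{M\in\cM}M^{-1}W_n$. These are computable
finite unions of rational subspaces. They form a descending chain of algebraic
sets, so we can find $N\ge1$ with $W_{N+1}=W_N$. Every point of $W_N$ then has a
successor in $W_N$. Hence $W$ traps $\cM$ if and only if $W_N\ne\{0\}$, which
proves the first two claims.

Suppose $W_N=\{0\}$. For each choice of $M_0,\dots,M_{N-1}$, the function
$\max_{t\le N}\dist(M_{t-1}\cdots M_0x,W)$ is continuous, homogeneous, and
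positive for $x\ne0$. It is therefore at least $\gamma\norm x$ for a rational
$\gamma\in(0,1]$, which we can find by Tarski's procedure. Let
$R=1+\max_{M\in\cM}\norm M$. For $\varepsilon\le1$, induction gives
\[\norm{x_t}\le R^t\norm{x_0},\qquad
\norm{x_t-M_{t-1}\cdots M_0x_0}\le t\varepsilon R^t\norm{x_0}.\]
Take $\varepsilon=\gamma/(2NR^N)$ and $C=2R^N/\gamma$.\qed
\end{proof}

Given a directed graph $G$ on $\{1,\dots,d\}$, let $U(i)$ be the set of vertices
from which $i$ is reachable, including $i$. A matrix is \emph{supported on $G$}
if $M_{ij}=0$ whenever $j\to i$ is not an edge. We write $M_U$ for the principal
submatrix on $U$.

\begin{lemma}\label{lem:generic}
Suppose $G$ has a self-loop at every vertex. There is a non-zero polynomial
$\Delta_G$ on the matrices supported on $G$ such that $\Delta_G(M)\ne0$ implies
the following. The matrix $M$ is invertible, and for every $i$ and every
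non-zero $x\in\R^{U(i)}$, the number $(M_{U(i)}^tx)_i$ vanishes for fewer than
$d$ of the times $t=0,\dots,d^2$.
\end{lemma}
\begin{proof}
Fix $i$, put $U=U(i)$ and $n=|U|$, and fix $0\le t_1<\dots<t_n\le d^2$. We show
that the determinant with rows $\ue_i^\top M_U^{t_k}$ is a non-zero polynomial.
The product of $\det M$ and all these determinants is then the required
$\Delta_G$.

Choose a spanning tree of $U$ directed towards $i$. Give its edges weight $1$,
give the self-loops distinct positive weights $\lambda_j$, and give the other
edges weight $0$. The eigenvalues of $M_U$ are the $\lambda_j$. The $i$-th
coordinate of a suitably scaled eigenvector for $\lambda_j$ is
$\prod_k(\lambda_j-\lambda_k)^{-1}\ne0$, where $k$ runs over the vertices after
$j$ on the path to $i$. So for $x\ne0$ we have
$(M_U^tx)_i=\sum_jc_j\lambda_j^t$ with the $c_j$ not all zero. Such a sum has
fewer than $n$ real zeros, so the determinant does not vanish at this
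matrix.\qed
\end{proof}

\section{Undecidability for opaque matrices}\label{sec:undec}

We prove the second half of Theorem~\ref{thm:main}. The two coordinates that
vanish along an exact orbit will hold two counters in their exponents. The
control state will be kept in the last digits of a large coordinate. The
simulation is carried out by correction terms that vanish in exact arithmetic.
These terms must be small on \emph{all} inputs, including those that encode
nothing.

The first gadget recognises a mantissa.

\begin{lemma}\label{lem:recognise}
For every positive mantissa $m$ there is a list of instructions that computes
$0$ in exact arithmetic, and that in floating-point arithmetic maps
$\pm m10^e$ to $\pm10^e$ and every other float to $0$.
\end{lemma}
\begin{proof}
The positive midpoints between consecutive floats are the numbers
$10^j\ell'/2$ with $\ell'$ odd and $2\cdot10^{p-1}<\ell'<2\cdot10^p$. By
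Bertrand's postulate there is a prime $\ell$ with $10^p<\ell<2\cdot10^p$. Put
$\lambda=\ell/(2m)$. Then $\lambda m$ is the midpoint of two consecutive
integers, both floats.

Suppose that $\lambda\mu$ is a midpoint for some positive mantissa $\mu$. Then
$\ell\mu=\ell'm10^j$, so $\ell$ divides $\ell'$. As $\ell'<2\ell$, this gives
$\ell'=\ell$ and hence $\mu=m$. Consequently, for a small enough rational
$\eta>0$, the difference $D(y)=[(\lambda+\eta)y]-[(\lambda-\eta)y]$ takes the
required values. Now compute
\[\bigl[\,[\,y+[(\lambda+\eta)y]-[(\lambda-\eta)y]-2\eta y\,]-y\,\bigr].\]
Without rounding this is $0$. With rounding it is $D(y)$, because $y+D(y)$ is a
float and absorbs $2\eta y$ when $\eta$ is small.\qed
\end{proof}

The next gadgets pass a small value on and test its size. For floats $y,g$ put
\begin{gather*}
\chop(y,g)=[[y+g]-g],\qquad h(y,g)=[y-\chop(y,g)],\\
z(y,g)=10^{p+1}\chop(h(y,g),g/100).
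\end{gather*}

\begin{lemma}\label{lem:gate}
The values $h$ and $z$ are $0$ in exact arithmetic. In floating-point
arithmetic:
\begin{enumerate}
\item $h(y,0)=z(y,0)=0$.
\item If $g=10^s$ and $y=10^{s-p-1-c}$ with $c\in\N$, then $h(y,g)=y$. Moreover
$z(y,g)=g$ if $c=0$, and $z(y,g)=0$ if $c>0$.
\item For all $y,g$ we have $|h|=O(10^{-p})(|y|+|g|)$ and $|z|=O(|y|+|g|)$, with
absolute implied constants.
\end{enumerate}
\end{lemma}
\begin{proof}
The claim about exact arithmetic and item~1 are immediate. In item~2,
$[y+g]=g$, so $h=y$. The gap between $g/100$ and the next float is
$10^{s-p-1}$. Adding $y$ to $g/100$ is therefore exact if $c=0$, and has no
effect after rounding if $c>0$. For item~3, two applications of (R2) give
$|\chop(y,g)-y|\le3\cdot10^{1-p}(|y|+|g|)$. This bounds $h$. Applied to
$\chop(h,g/100)$, it then bounds $z$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, item 2]
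Fix a two-counter machine for which halting from given initial counter values is
undecidable~\cite{minsky}. Each of its states either changes a counter by
$\pm1$, tests a counter for zero, or halts. We may assume that a zero counter is
never decremented. Let $\delta>0$ be small. Implied constants below depend only
on $M$.

\emph{A periodic approximate orbit.} There are vectors
$w_0,\dots,w_{n-1}\in Z$ and integers $\alpha_r$ such that, with indices
modulo $n$,
\begin{equation}\label{eq:cycle}
1\le\norm{w_r}<10,\qquad10^{\alpha_r}=O(1),\qquad
\norm{10^{\alpha_r}w_{r+1}-Mw_r}=O(\delta).
\end{equation}
To see this, take a non-zero vector whose exact orbit stays in $Z$, and scale
each non-zero term by a power of ten so that its norm lies in $[1,10)$. If the
orbit reaches $0$, let $w_0$ be the last non-zero term, let $n=1$, and choose
$10^{\alpha_0}\le\delta$. Otherwise two of the scaled terms are within $\delta$
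of each other, and we close the stretch between them into a cycle.

\emph{Encoding.} Let $a_r\ne b_r$ be zero coordinates of $w_r$, and let $k_r$ be
a coordinate of largest absolute value. For every machine state $q$ and every
$r$, choose $v_{q,r}\in\F^d$ such that:
\begin{itemize}
\item $\norm{v_{q,r}-w_r}\le\delta$, and the zero coordinates of $v_{q,r}$ are
exactly $a_r$ and $b_r$;
\item its $k_r$-th entry, called its \emph{key}, has absolute value in $(1,10)$;
\item up to sign, the mantissa of its key differs from the mantissas of all
other entries of all these vectors.
\end{itemize}
This is possible for all large $p$. Choose the other entries first and then the
keys one at a time, noting that the number of candidates for each key tends to
infinity with $p$. We encode the configuration $(q,c_1,c_2)$ by any vector
\begin{equation}\label{eq:code}
10^s\bigl(v_{q,r}+10^{-p-1-c_1}\ue_{a_r}+10^{-p-1-c_2}\ue_{b_r}\bigr),
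\qquad s\in\Z.
\end{equation}
Such a vector has no zero coordinate.

\emph{The loop.} For each pair $\sigma=(q,r)$, apply Lemma~\ref{lem:recognise}
to $x_{k_r}$ with the mantissa of the key of $v_{q,r}$, taken positive. Multiply
the result by $10^{p-1}$ and by the sign of the key, and call it $g_\sigma$.
Then $|g_\sigma|\le\norm x$ for every input $x$. At most $d$ of the $g_\sigma$
are non-zero, since each coordinate activates at most one. On the
vector~\eqref{eq:code} we have $g_{(q,r)}=10^s$ and all other $g_\sigma$ vanish.
Here we use that no key is a power of ten up to sign, so the counters activate
nothing.

Write $g=g_\sigma$, $h_1=h(x_{a_r},g)$ and $h_2=h(x_{b_r},g)$. If state $q$ adds
$i_1,i_2\in\{-1,0,1\}$ to the counters and moves to $q'$, put
\begin{align*}
D_\sigma={}&10^{\alpha_r}\bigl(g\,v_{q',r+1}+10^{-i_1}h_1\ue_{a_{r+1}}
+10^{-i_2}h_2\ue_{b_{r+1}}\bigr)\\
&-M\bigl(g\,v_{q,r}+h_1\ue_{a_r}+h_2\ue_{b_r}\bigr).
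\end{align*}
Suppose instead that $q$ tests the first counter, moving to $q''$ if it is zero
and to $q'$ otherwise. Use the same expression with $i_1=i_2=0$, and add
\[10^{\alpha_r}z(x_{a_r},g)\,(v_{q'',r+1}-v_{q',r+1}).\]
Tests of the second counter are symmetric. If $q$ halts, take $q'=q$ and omit
$h_1,h_2$ from the first bracket. The last $d$ instructions compute
\[\Phi(x)=\Bigl[Mx+\sum_\sigma D_\sigma\Bigr].\]

\emph{Accuracy.} In exact arithmetic every $D_\sigma$ vanishes, so the matrix of
this body is $M$. In floating-point arithmetic $D_\sigma=0$ whenever
$g_\sigma=0$. In general $\norm{D_\sigma}=O(\delta+10^{-p})\norm x$,
by~\eqref{eq:cycle} and Lemma~\ref{lem:gate}. At most $d$ terms are non-zero, so
$\Phi$ is an $\varepsilon$-implementation of $M$ for small $\delta$ and all
large $p$.

\emph{Simulation.} On the vector~\eqref{eq:code} only $D_{(q,r)}$ contributes,
and by Lemma~\ref{lem:gate} its second bracket equals $x$. If $q$ does not halt,
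then $Mx+D_{(q,r)}$ encodes the next configuration, with $r+1$ and $s+\alpha_r$
in place of $r$ and $s$. It is a vector of floats, so the final rounding leaves
it unchanged. If $q$ halts, the result is $10^{s+\alpha_r}v_{q,r+1}$, which has
a zero coordinate. Thus some variable eventually equals zero if and only if the
machine halts.\qed
\end{proof}

\section{Piecewise pseudo-periodic orbits}\label{sec:flat}

We turn to the decidable cases. Their orbits consist of boundedly many regular
stretches, with a bound that does not depend on the initial vector.

\begin{definition}
A finite or infinite segment of an orbit is \emph{pseudo-periodic} with period
$T$ if there are integer rates $\alpha_{r,i}$ such that
\[x(t+T)_i=10^{\alpha_{r,i}}x(t)_i\]
whenever $t\equiv r\pmod T$ and both $t$ and $t+T$ lie in the segment. A set of
orbits is \emph{flat} if, for some $H$, each of them is a concatenation of at
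most $H$ pseudo-periodic segments whose periods and rates are at most $H$ in
absolute value.
\end{definition}

Unlike~\cite{LOPS}, we let the rate depend on the phase $r$, because
cancellation can send a variable to a different scale in some phases. Similarly,
a set of words over a finite alphabet is \emph{piecewise periodic} if, for some
$H$, each of them is a concatenation of at most $H$ periodic words with periods
at most $H$. In both definitions a stretch of bounded length can be split into
single terms, at the cost of increasing $H$.

\subsection{Types}

Two vectors of floats have the same \emph{$L$-type} if they have the same
mantissas and, for every two non-zero coordinates, the differences of exponents
in the two vectors are equal, both greater than $L$, or both less than $-L$.
There are finitely many $L$-types, and each is Presburger-definable. Call a
matrix \emph{monomial} if each row has at most one non-zero entry.

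\begin{lemma}\label{lem:types}
For every loop $\Phi$ and every $N$ one can compute $L$ such that, on each
$L$-type, the maps $\Phi,\dots,\Phi^N$ agree with computable monomial matrices.
For every $L'$ there is $L$ such that the $L$-type of $x$ determines the
$L'$-type of $(x,\Phi(x),\dots,\Phi^N(x))$.
\end{lemma}
\begin{proof}
Consider first one instruction $[\sum_ja_jx_j]$. Let $D$ be a common denominator
of the $a_j$, and let $A=\sum_j|a_j|$. Choose an integer $w$ with
$10^w\ge2D10^{p+1}$, and then $L$ with $A10^{p-L}<1/(2D10^w)$.

Sort the non-zero coordinates by exponent, and cut the list into
\emph{clusters} at every gap greater than $L$. The type determines the clusters
and all differences of exponents inside each of them. A cluster with least
exponent $e$ contributes $10^es/D$ to the sum, where the integer $s$ depends
only on the type. All lower clusters together contribute at most
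$10^eA10^{p-L}$ in absolute value.

If every $s$ is zero, the result is $0$. Otherwise take the highest cluster with
$s\ne0$ and write the sum as $10^e(s/D+\rho)$, where $|\rho|<1/(2D10^w)$. The
sign of $\rho$ is that of the next non-zero $s$, or zero if there is none, so it
depends only on the type. Every element of $\F_{p+1}$ of absolute value at least
$1/(2D)$ is a multiple of $10^{-w}$. It therefore equals $s/D$ or is at distance
at least $1/(D10^w)$ from it. By (R3), $[s/D+\rho]$ depends only on $s$ and the
sign of $\rho$. By (R1), the result is a constant multiple of $10^e$, and hence
of a fixed coordinate $x_j$.

For a list of instructions we use induction. Suppose the values computed so far
are monomial functions of $x$ on each type. Only finitely many coefficients
occur. So each value has a mantissa determined by the type, and an exponent
$e_j+\beta$, where $e_j$ is an exponent of $x$, the type determines $j$ and
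$\beta$, and $\beta$ is bounded. For any $L'$, a sufficiently fine type of $x$
therefore determines the $L'$-type of the tuple formed by $x$ and these values.
The first part of the proof now applies to the next instruction. Running the
body $N$ times gives both claims.\qed
\end{proof}

Flatness can be recognised from types alone.

\begin{lemma}\label{lem:flat}
Consider a set of orbits of $\Phi$.
\begin{enumerate}
\item If it is flat, then for every $L$ its sequences of $L$-types are piecewise
periodic.
\item Let $\Phi,\dots,\Phi^N$ be monomial on each $L$-type. Suppose each orbit
has sampling times $\tau_0<\tau_1<\cdots$ with $\tau_0\le N$ and
$\tau_{n+1}-\tau_n\le N$. If the sequences of pairs
\[\bigl(\text{$L$-type of }x(\tau_n),\ \tau_{n+1}-\tau_n\bigr)\]
are piecewise periodic, then the set is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take a pseudo-periodic segment with period $T$ and a residue class modulo
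$T$. Along this class the mantissas are constant and each difference of
exponents is an affine function of time. Its truncation to $[-L-1,L+1]$ changes
at most $2L+2$ times. So the types at $t$ and $t+T$ differ for only boundedly
many $t$.

2. Take a piece on which the pairs are periodic. Let $T$ be the number of time
steps in one period, and let $y(0),y(1),\dots$ be the states at the starts of
successive periods. These all have the same mantissas. Products of monomial
matrices are monomial. Hence $y(k+1)=Ay(k)$, and the state $r<T$ steps after
$y(k)$ is $A_ry(k)$, where $A$ and the $A_r$ are monomial matrices from a fixed
finite set.

The exponents of the non-zero coordinates thus obey
$e_i(k+1)=e_{f(i)}(k)+\beta_i$ for a self-map $f$ of these coordinates and
bounded integers $\beta_i$. After $d$ iterations $f$ has entered a cycle, whose
length divides $d!$. For $k\ge d$ we get
\[e_i(k+d!)-e_i(k)=\sum_{l=k}^{k+d!-1}\beta_{f^l(i)},\]
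which is bounded and independent of $k$. The intermediate states inherit this
property through the $A_r$. Apart from bounded stretches at its ends, the piece
is therefore pseudo-periodic with period $d!\,T$ and bounded rates.\qed
\end{proof}

\subsection{Pseudo-periodicity with one hidden variable}

\begin{lemma}\label{lem:counter}
Let $K$ be a finite set and $L\in\N$. Consider a partial map on $K\times\N$
that, where defined and for $c\ge L$, sends $(\kappa,c)$ either to
$(\kappa',c+\beta)$ or to $(\kappa',c')$. Assume that the choice between the two
and the values $\kappa',\beta,c'$ depend only on $\kappa$. Then the sequences
$(\kappa_n,\min(c_n,L))$ along its runs are piecewise periodic.
\end{lemma}
\begin{proof}
Call a configuration \emph{low} if $c<L$ or it is one of the targets
$(\kappa',c')$. There are finitely many. While a run avoids them,
$\min(c_n,L)=L$ and $\kappa_n$ follows a fixed map on $K$, so the preperiod and
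period are at most $|K|$. This accounts for the run up to its first low
configuration. The maximal run from a given low configuration is finite, or
repeats a low configuration, or eventually avoids them all. In each case its
sequence is finite or ultimately periodic. Only finitely many such maximal runs
exist, so the bounds are uniform.\qed
\end{proof}

\begin{proposition}\label{prop:one}
Fix $N$ and $C$, and call $x$ \emph{good} if at most one coordinate satisfies
$|x_i|<\norm x/C$. The orbits of a loop that contain a good state among every
$N$ consecutive states form a flat set.
\end{proposition}
\begin{proof}
In a good state, the exponents of all non-zero coordinates but at most one lie
within a constant of the largest exponent. Let $L$ exceed this constant and be
large enough for the first claim of Lemma~\ref{lem:types}. To a good state $x$
assign its $L$-type $\kappa$ and the difference $c=e_{\max}-e_{\min}$ between
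its extreme exponents, with $c=0$ for $x=0$. The pair $(\kappa,c)$ determines
$x$ up to a power of ten. By (R1), it therefore determines the time until the
next good state and the pair assigned to that state.

Now fix $\kappa$ and let $c$ be large. For $n\le N$, the exponent of each
non-zero coordinate of $\Phi^n(x)$ is $e_{\max}+\beta$ or $e_{\min}+\beta$,
where the choice and $\beta$ depend only on $\kappa$. So there is $L_1$ such
that, for $c\ge L_1$, the goodness and the $L$-type of $\Phi^n(x)$ depend only
on $\kappa$. The difference between its extreme exponents is $c$ plus a constant
if both kinds of coordinate occur, and a constant otherwise.

Thus Lemma~\ref{lem:counter} applies, with threshold $L_1$, to the pairs at
successive good times. Lemma~\ref{lem:flat} completes the proof.\qed
\end{proof}

\begin{proposition}\label{prop:nonopaque}
If $M$ is not opaque, one can compute $\varepsilon>0$ such that the set of all
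orbits of any $\varepsilon$-implementation of $M$ is flat. The set of all orbits
of any loop with $d\le2$ is flat.
\end{proposition}
\begin{proof}
For $d\le2$ every state is good with $C=1$. For $d\ge3$, apply
Lemma~\ref{lem:escape} to $Z$ and $\{M\}$. The distance from $x$ to $Z$ is the
second smallest of the numbers $|x_i|$, so the lemma provides a good state among
any $N+1$ consecutive ones. In both cases Proposition~\ref{prop:one}
applies.\qed
\end{proof}

\subsection{Pseudo-periodicity in sparse loops}

The \emph{dependency graph} of a body has an edge $j\to i$ if a chain of
instructions with non-zero coefficients leads from input $j$ to output $i$. We
call its strongly connected components \emph{blocks}. For a block $B$ put
$U(B)=U(i)$, where $i\in B$. The variables in $U(B)$ evolve independently of the
rest. We write $x_U$ for the restriction of $x$ to $U$.

\begin{definition}
A set of orbits is \emph{steady} if there is $C$ such that the following hold
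for every orbit in the set and every block $B$, with $U=U(B)$.
\begin{description}
\item[(S1)] $\norm{x_U(t+1)}\ge\norm{x_U(t)}/C$ for all $t$.
\item[(S2)] Among any $C$ consecutive times there is one at which
$|x_i|\ge\norm{x_U}/C$ for all $i\in B$.
\end{description}
\end{definition}

\begin{proposition}\label{prop:steady}
Every steady set of orbits is flat.
\end{proposition}
\begin{proof}
If the restrictions of the orbits to two sets of variables are flat, then so are
their restrictions to the union: refine the segments and multiply the periods.
It therefore suffices to treat $U=U(B)$, by induction along the blocks.

The set $V=U\setminus B$ is a union of sets $U(B')$ for earlier blocks, so the
restrictions to $V$ are flat. A loop increases norms by at most a constant
factor. Together with (S1), this shows that $\norm{x_U}$ and $\norm{x_V}$ change
by at most a constant factor in each step. If $V$ is empty or $x_V$ vanishes,
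Proposition~\ref{prop:one} applies to the variables in $B$. So assume that $x_V$
never vanishes.

Sample each orbit at all times satisfying the inequality in (S2). Let $c\ge0$ be
the largest exponent in $x_U$ minus the largest exponent in $x_V$. Let $b$ list
the mantissas of the variables in $B$, and the distances of their exponents from
the largest exponent in $x_U$. At sampling times $b$ takes finitely many values.

By Lemma~\ref{lem:types} there is $L$ such that the $L$-type of $x_U$ at a
sampling time determines the delay until the next one, the next value of $b$,
and the change in $c$. Indeed, the two largest exponents move by a bounded
amount in this time, so all three can be read off a fixed type of
$(x_U(t),\dots,x_U(t+C))$. We also take $L$ large enough for
Lemma~\ref{lem:flat}. Choose $L'$ exceeding $L$ plus all distances that occur in
$b$ at sampling times. Then the $L$-type of $x_U$ is determined by $b$, by
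$\min(c,L')$, and by the $L'$-type of $x_V$.

By Lemma~\ref{lem:flat}, the sequences of $L'$-types of $x_V$ are piecewise
periodic. On one piece they repeat a word $w$, for which there are finitely many
possibilities. Let $\kappa$ consist of $b$ and the current position in $w$. At
successive sampling times in this piece, $(\kappa,c)$ follows a map that depends
only on $w$ and has the form required by Lemma~\ref{lem:counter}, with threshold
$L'$. Hence the $L$-types of $x_U$ at sampling times, together with the delays,
are piecewise periodic. Lemma~\ref{lem:flat} gives flatness.\qed
\end{proof}

\begin{proposition}\label{prop:sparse}
In each case of Theorem~\ref{thm:sparse}, the orbits in question form a flat
set.
\end{proposition}
\begin{proof}
Write $\asymp$ for equality up to a constant factor that depends only on the
loop. In cases 1 and 2 we claim that
\begin{equation}\label{eq:nocancel}
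|\Phi(x)_i|\asymp\max_{j\to i}|x_j|
\end{equation}
along all the orbits, where an empty maximum is $0$. In case~1 this follows from
(R2) by induction on the instructions.

For case~2, consider a row with $n\ge1$ non-zero entries. The set
$\{y\in\F^n:1\le\norm y\le10\}$ is compact and countable. The rows orthogonal to
none of its elements therefore form an open set of full measure. For such a row,
compactness and scaling give~\eqref{eq:nocancel}. The open set in the theorem
consists of the matrices in which every non-zero row has this property.

Assuming~\eqref{eq:nocancel}, choose $P\ge1$ such that the $P$-th power
$\Rightarrow$ of the relation $\to$ is idempotent. This power is the dependency
relation of the loop $\Psi=\Phi^P$. For $y=\Psi(x)$ we have
\[|\Psi(y)_i|\asymp\max_{j\Rightarrow i}|y_j|
\asymp\max_{k\Rightarrow j\Rightarrow i}|x_k|
=\max_{k\Rightarrow i}|x_k|\asymp|y_i|.\]
The outer terms give (S1) for $\Psi$. The second and last terms give the
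inequality in (S2) at every time, because $\Rightarrow$ is transitive. So the
orbits of $\Psi$ are steady after one step, and hence flat. Applying both parts
of Lemma~\ref{lem:flat}, with the positive multiples of $P$ as sampling times,
shows that the orbits of $\Phi$ are flat.

In case~3, let $G$ be the graph of the pattern and assume $\Delta_G(M)\ne0$. Fix
a block $B$ and put $U=U(B)$. The restriction of the loop to $U$ is a
$10^{1-p}\norm M$-implementation of the invertible matrix $M_U$. This gives (S1)
for all $p$ above a computable bound. By Lemma~\ref{lem:generic}, every non-zero
exact orbit of $M_U$ has a zero coordinate in $B$ at no more than $d(d-1)$ of
the times $0,\dots,d^2$. Hence the set
$W=\{x\in\R^U:x_i=0\text{ for some }i\in B\}$ does not trap $\{M_U\}$. Since
$\dist(x,W)=\min_{i\in B}|x_i|$, Lemma~\ref{lem:escape} gives (S2) above a
computable precision. Now apply Proposition~\ref{prop:steady}.\qed
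\end{proof}

\section{Decidability of model checking}\label{sec:dec}

One algorithm handles all flat loops. It does not need the bound $H$ as part of
its input.

\begin{lemma}\label{lem:presburger}
The graph of a loop, and the set of floating-point vectors in a semialgebraic
set, are effectively Presburger-definable.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:types}. For the second, fix the
mantissas of $x$ and consider a polynomial. Each of its non-zero terms is a
fixed rational multiple of $10^E$, where $E$ is an integer linear form in the
exponents of $x$. Group the terms into clusters as in the proof of
Lemma~\ref{lem:types}. The sign of the polynomial is that of the highest cluster
with a non-zero sum, or zero if there is none. It is thus determined by the
differences of the forms $E$, truncated at a computable bound. These are
Presburger conditions.\qed
\end{proof}

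\begin{proposition}\label{prop:decide}
There is an algorithm that takes an instance
$(\Phi,X,Y_1,\dots,Y_k,\mathcal L)$ of the model-checking problem and terminates
whenever the orbits from $X\cap\F^d$ form a flat set. It computes Presburger
formulas for
\begin{enumerate}
\item the relation $\{(x,t,\Phi^t(x)):x\in X\cap\F^d,\ t\in\N\}$, and
\item the set of $x\in X\cap\F^d$ whose characteristic word belongs to
$\mathcal L$.
\end{enumerate}
In particular, it decides the instance.
\end{proposition}
\begin{proof}
Fix a period $T$ and rates $\alpha$. Let $\hat x(t)$ be the pseudo-periodic
sequence with these parameters that begins $x,\Phi(x),\dots,\Phi^{T-1}(x)$. By
Lemma~\ref{lem:presburger}, the relation $y=\hat x(t)$ is Presburger-definable
in $x,t,y$. So is the statement that $\hat x$ agrees with the orbit of $x$ up to
time $n$, namely
\[\forall t\ \bigl(0\le t<n\ \Longrightarrow\ \Phi(\hat x(t))=\hat x(t+1)\bigr),\]
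and so is the statement that they agree for ever.

For each $H$ there are finitely many choices of periods and rates. We can
therefore write a Presburger sentence asserting that $H$ witnesses the flatness
of the orbits from $X\cap\F^d$. Test $H=1,2,\dots$ until this sentence is true.
Chaining at most $H$ segments then defines the relation in item~1.

Next consider a polynomial used to define a target. Along one residue class of
one segment, its values have the form $\sum_jc_j10^{\beta_jn}$, with a number of
terms bounded in terms of the polynomial. Such a sum is identically zero or has
boundedly many real zeros. It follows that there is a bound $H'$ such that every
characteristic word has the form
\begin{equation}\label{eq:word}
u_1^{n_1}\cdots u_K^{n_K}u^\omega,\qquad K,|u_1|,\dots,|u_K|,|u|\le H'.
\end{equation}
For fixed words $u_1,\dots,u_K,u$, item~1 and Lemma~\ref{lem:presburger} give a
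Presburger formula in $x,n_1,\dots,n_K$ stating that~\eqref{eq:word} is the
characteristic word of $x$. We can thus find $H'$ by another search.

Finally, take a deterministic Muller automaton for $\mathcal L$. The state
reached from a given state on reading $u_j^n$ is an effectively ultimately
periodic function of $n$. Whether $u^\omega$ is accepted from a given state is
decidable. Acceptance of~\eqref{eq:word} is therefore a Presburger condition on
$n_1,\dots,n_K$. A finite disjunction over the choices of words gives
item~2.\qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:main} and~\ref{thm:sparse}]
Opacity is decidable by Lemma~\ref{lem:escape}. Item~1 of
Theorem~\ref{thm:main} follows from Propositions~\ref{prop:nonopaque}
and~\ref{prop:decide}, and item~2 was proved in Section~\ref{sec:undec}.
Theorem~\ref{thm:sparse} follows from Propositions~\ref{prop:sparse}
and~\ref{prop:decide}.\qed
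\end{proof}

\begin{proof}[of Corollary~\ref{cor:main}]
1. A fixed body gives a $K10^{-p}$-implementation of its matrix, so $p_0$ is
computable from the $\varepsilon$ of Theorem~\ref{thm:main}. Let $\Delta$ be the
polynomial of Lemma~\ref{lem:generic} for the complete graph. If
$\Delta(M)\ne0$, then every non-zero exact orbit has, at some time $t\le d^2$,
no zero coordinate. So $M$ is not opaque.

For the other two classes we use the Skolem--Mahler--Lech theorem: a
non-degenerate linear recurrence sequence that is not identically zero has
finitely many zeros~\cite{everest}. By Lemma~\ref{lem:escape} it suffices to
consider rational $x\ne0$. For a companion matrix, the coordinates of $M^tx$ are
shifts of one non-zero solution of the recurrence. If the characteristic
polynomial is irreducible, the vectors $M^tx$ span $\mathbb Q^d$, so no
coordinate vanishes identically. In both cases $M^tx$ has no zero coordinate for
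large $t$.

2. Fix $\eta>0$ and consider the compact set of matrices with entries in
$[-1,1]$ and $|\Delta(M)|\ge\eta$. In the proof of Lemma~\ref{lem:escape} we can
use $N=d^2$ and, by compactness, a single $\gamma$ for the whole set. So one
$p_0$ serves for all its members. As $p\to\infty$, the upper limit of the
probability of missing this set is at most the normalised volume of
$\{|\Delta|\le\eta\}$ in the cube. That volume tends to $0$ with $\eta$.

3. The first claim follows from Propositions~\ref{prop:nonopaque}
and~\ref{prop:decide}. The second holds because the $3\times3$ identity matrix
is opaque.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:branching}]
Let $W$ be the union of the coordinate hyperplanes. If $W$ traps
$\{M_1,\dots,M_k\}$, then along some word $a_1\cdots a_{d^2}$ of indices, one
coordinate $i$ of a trajectory with non-zero start vanishes at $d$ different
times. The $d$ corresponding rows $\ue_i^\top M_{a_t}\cdots M_{a_1}$ then have
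determinant zero. This determinant is a non-zero polynomial in the entries of
the tuple, as we see by setting $M_1=\dots=M_k$ and using the proof of
Lemma~\ref{lem:generic}. There are finitely many such determinants, and their
product defines the hypersurface.

For a tuple outside it, take $N,C,\varepsilon$ from Lemma~\ref{lem:escape}.
Apply the updates of the program to the initial vector in all possible orders,
ignoring the guards. Every resulting vector is at most $N$ steps from the
initial vector or from a vector with $\min_i|x_i|\ge\norm x/C$. Up to powers of
ten there are only finitely many vectors of the latter kind. By (R1), all the
resulting vectors therefore have the form $10^sv$, with $s\in\Z$ and $v$ in a
finite set $S$ of distinct representatives. We compute $S$ by exploring modulo
scaling.

A configuration now consists of a program location, an element $v\in S$ and an
integer $s$, which we fix to be $0$ when $v=0$. An update with non-zero result
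changes $s$ by a constant depending only on $v$ and the update. A polynomial in
$10^s$ has constant sign for all large $s$, and for all very negative $s$, with
computable thresholds. So guards and targets only compare $s$ with constants.
The reachable configuration graph is thus that of a one-counter automaton, whose
monadic second-order theory is decidable by the theorem of Muller and
Schupp~\cite{MS}.\qed
\end{proof}

\end{document}
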